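# Popular matchings with a single weighted voter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching in a bipartite graph with strict two-sided preferences is popular if no other matching wins a majority vote against it. If all votes count equally, a popular matching always exists. Heeger and Cseh showed that existence becomes NP-complete once 14 voters receive weight two or four.

We determine what happens when exactly one voter has a weight $c\neq 1$. For every rational $c\in[0,3)\setminus\{1\}$, deciding whether a popular matching exists is NP-complete. In particular, an arbitrarily small change to one vote, in either direction, makes the problem hard. For $c\ge 3$, a popular matching always exists and can be found in linear time. This guarantee extends to any number of heavy voters whose weights differ by factors of at least five. In contrast, four voters of any common weight $c\ne1$ suffice for NP-completeness.

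## 1. Introduction

Popularity applies Condorcet's principle to matching markets. Each agent compares two matchings by the partners it receives in them, and a matching is popular if it loses no head-to-head election. Condorcet winners often fail to exist in general elections, but two-sided markets with strict preferences are an exception. Stable matchings exist there [6], and Gärdenfors [7] proved that they are popular.

His argument depends on exact cancellation. If an agent improves on its stable partner, then its new partner is worse off, and the two votes cancel. This no longer works if some agents have more voting power, for example because of seniority or because they represent other people. Heeger and Cseh [9] introduced vertex weights into the two-sided model. They showed that popular matchings may then fail to exist and that their existence is hard to decide.

This leaves open how far one may move from equal weights before tractability is lost. One might expect that a single exceptional voter can be handled by guessing its partner, or that a tiny perturbation only breaks ties between matchings that are already well understood. We show that neither approach can work unless P = NP.

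**An example.** In the following instance, $v$ has weight $c$ with $2<c<3$, and the other six vertices have weight 1.

$$
\begin{array}{rlcrl}
a:& b\succ b' &\qquad& b:& u\succ a\succ a'\succ r\\
a':& v\succ b && b':& a\\
u:& b\succ v && v:& u\succ a'\\
r:& b
\end{array}
$$

The stable matching $\{ub,\,a'v,\,ab'\}$ loses to $\{uv,\,rb,\,ab'\}$ by $c-2$. It in turn defeats both $\{uv,\,ab\}$ and $\{uv,\,ab',\,a'b\}$ by $3-c$. Thus $v$ is heavy enough to overturn the stable matching, but too light to keep its first choice. The argument in Case 3 of Section 4.2, with $R=F$, shows that no matching is popular here.

### 1.1 Related work

For unit weights and strict lists, a largest popular matching can be computed efficiently [10], and so can a popular matching containing a given edge [4]. Faenza, Kavitha, Powers, and Zhang [5] proved that it is NP-complete to decide whether a popular matching contains two given edges, and they studied other combinations of forced and forbidden elements. Existence is NP-complete in non-bipartite graphs [5, 8] and in the presence of ties [2]. Popular lotteries over matchings always exist [14].

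In house allocation only one side votes [1], and Mestre [15] solved this model in polynomial time for arbitrary weights. For two-sided instances with weights, Ruangwises and Itoh [16] showed how to test whether a given matching is popular. Kavitha [12] studied matchings that are popular both among all agents and among the agents of one side.

The closest work is that of Heeger and Cseh [9]. They proved NP-completeness when all but 14 vertices have weight 1 and the rest have weight 2 or 4. When one side has weight $c$ and the other has weight 1, they proved NP-completeness for $1<c\le2$ and gave a linear-time algorithm for $c>3$.

Another response to non-existence is to select a set of matchings. Connor et al. [3] showed that three matchings always form a popular set, even with weights and ties. Kavitha, Matuschke, and Schmidt-Kraepelin [13] studied such sets under one-sided preferences.

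### 1.2 Structure of the paper and our contribution

Our main result is a complete classification for one weighted voter.

**Theorem 1.** *Fix a rational $c\ge 0$, and consider instances in which one vertex has weight $c$ and all others have weight 1.*

1. *If $c=1$ or $c\geq 3$, then a popular matching always exists and can be found in linear time.*
2. *For every other $c$, deciding whether a popular matching exists is NP-complete.*

Section 2 fixes notation and recalls witnesses of popularity. Section 3 describes how a lottery can certify that an edge lies in no popular matching. Section 4 proves the hardness part of Theorem 1 and shows that four voters of any common weight $c\geq 3$ also give hardness. Section 5 proves the positive part in a more general form. Section 6 lists the questions that we do not settle.

## 2. Preliminaries

### 2.1 Notation, input, and the popularity criterion

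An instance consists of a bipartite graph $G=(A\cup B,E)$ with $n$ vertices and $m$ edges, weights $w:A\cup B\to\mathbb Q_{\ge0}$, and a strict order $\succ_x$ on the neighbors of each vertex $x$. A vertex of weight 1 is called *ordinary*. We write $xz$ for the edge $\{x,z\}$ and $M(x)$ for the partner of $x$ in a matching $M$. If $x$ is unmatched, then $M(x)=\bot$. Every vertex ranks $\bot$ last.

Let $\mathsf{vote}^M_x(z)$ be $1$ if $z\succ_x M(x)$, be $0$ if $z=M(x)$, and be $-1$ otherwise. For matchings $M$ and $N$, set

$$\Delta(N,M)=\sum_x w(x)\,\mathsf{vote}^M_x(N(x)).$$

Then $\Delta(M,N)=-\Delta(N,M)$. The matching $M$ is *popular* if $\Delta(N,M)\le0$ for all $N$. The problem POPULAR MATCHING WITH WEIGHTED VOTERS asks whether a popular matching exists. It lies in NP, because popularity can be tested in polynomial time [16].

### 2.2 Witnesses

The *value* of an edge $xz$ with respect to $M$ is

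$$\mathsf{val}(xz)=w(x)\,\mathsf{vote}^M_x(z)+w(z)\,\mathsf{vote}^M_z(x).$$

The following characterization is due to Heeger and Cseh [9]. For unit weights it goes back to [11, 14].

**Theorem 2** ([9]). *A matching $M$ is popular if and only if there is a vector $y\in\mathbb Q^{A\cup B}$ such that*

- *$\sum_x y_x=0$,*
- *$y_x+y_z\ge\mathsf{val}(xz)$ for every edge $xz$,*
- *$y_x\ge -w(x)$ for every vertex $x$, and $y_x\ge0$ if $x$ is unmatched.*

Such a vector is a *witness* of $M$. We say that $y$ *covers* the edge $xz$ if $y_x+y_z\ge \mathsf{val}(xz)$.

**Observation 3.** *Let $y$ be a witness of $M$.*

1. *We have $y_x=-y_z$ for $xz\in M$, and $y_x=0$ for every unmatched $x$. Hence $y_x\le w(M(x))$ for matched $x$. In particular, $y_x\le1$ whenever $x$ is unmatched or has an ordinary partner.*
2. *If no edge of $M$ leaves a vertex set $X$, then the restriction of $M$ to $X$ is popular in the instance induced by $X$, with witness $y|_X$.*
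3. *Let $x$ and $z$ be ordinary, and let $x$ be the only neighbor of $z$. Then $x$ is not matched to an ordinary vertex that it ranks below $z$.*

*Proof.* The sum of all entries of $y$ splits into the terms $y_x+y_z$ for $xz\in M$ and $y_x$ for unmatched $x$. These terms are non-negative and add up to zero, so all of them vanish. This proves (1).

By (1), the entries of $y|_X$ sum to zero. The remaining witness conditions are inherited, which proves (2).

If (3) failed, then $z$ would be unmatched and $\mathsf{val}(xz)=2$, whereas $y_x+y_z\le1$. ∎

We use part (1) throughout without further reference.

## 3. Excluding edges by a lottery

Our reduction needs that no popular matching uses an edge between two gadgets. We obtain this from complementary slackness for popular lotteries [14], in the following form.

**Lemma 4.** *Consider an instance with unit weights and a random matching $L$. For a vertex $x$ and a neighbor $z$ of $x$, or $z=\bot$, let $\mu_x(z)=\mathbb E[\mathsf{vote}^L_x(z)]$. Suppose that $y^*$ satisfies $\sum_x y^*_x=0$ and*

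$$\mu_x(z)+\mu_z(x)\le y^*_x+y^*_z\quad\text{for all edges } xz,\qquad \mu_x(\bot)\le y^*_x\quad\text{for all } x.$$

*If $M$ is popular, then the first inequality is tight for every $xz\in M$, and the second is tight for every $x$ that is unmatched in $M$.*

*Proof.* Popularity gives

$$0\le\mathbb E[\Delta(M,L)]=\sum_{xz\in M}\bigl(\mu_x(z)+\mu_z(x)\bigr)+\sum_{x:M(x)=\bot}\mu_x(\bot)\le\sum_x y^*_x=0.$$

So every inequality used in the last estimate is tight. ∎

## 4. NP-hardness

We first sketch the proof. From a 3-CNF formula we build a *core instance* with unit weights. It contains gadgets called switches, each of which is either on or off in a popular matching. Two switches, $R$ and $F$, are distinguished. The formula is satisfiable exactly if some popular matching has $R$ on and $F$ off. We then attach a constant number of vertices, one of them weighted, that enforce both conditions.

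Encoding a formula through the choice between witness values $0$ and $\pm1$ is an idea of Faenza et al. [5], and Proposition 6 below is a variant of their hardness results for forced and forbidden elements. We prove it directly, because we need to control the witnesses at the points of attachment.

### 4.1 An unweighted core instance

We use three kinds of gadgets.

**Switches.** A switch $S$ is a path on the *inner* vertices $a_S\in A$, $b_S\in B$ and the *outer* vertices $a'_S\in A$, $b'_S\in B$, with preferences

$$a_S: b_S\succ b'_S,\qquad b_S: a_S\succ a'_S,\qquad a'_S: b_S,\qquad b'_S: a_S .$$

It is *off* if $a_Sb_S\in M$ and both outer vertices are unmatched. It is *on* if $a_Sb'_S,\ a'_Sb_S\in M$.

**Squares.** A square is a 4-cycle on $p,p'\in A$ and $q,q'\in B$, with preferences

$$p: q\succ q',\qquad p': q'\succ q,\qquad q: p'\succ p,\qquad q': p\succ p'.$$

It is in *state A* if $pq,\,p'q'\in M$, and in *state B* if $pq',\,p'q\in M$. The name of the state is the side whose vertices get their better partner in the square.

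**Relays.** A relay is a single edge.

**Observation 5.** *Consider the witness conditions inside a gadget, together with Observation 3(1).*

1. *For a switch that is off, their only solution is $y=0$.*
2. *For a switch that is on, their only solution is $1$ on the inner vertices and $-1$ on the outer vertices.*
3. *For a square in either state, their solutions are $y_p=y_{p'}=\lambda$ and $y_q=y_{q'}=-\lambda$ with $\lambda\in[-1,1]$.*

*Proof.* If a switch is off, then its two outer edges have value 0. So both inner entries are non-negative, and they sum to zero. If it is on, then $a_Sb_S$ has value 2, while both inner entries are at most 1.

In a square, the two unused edges have value 0 and the four entries sum to zero. Hence the inequalities of all four edges are tight.

Conversely, the stated vectors satisfy all conditions. ∎

**Construction.** Let $\varphi$ be a formula with three literals per clause. The core instance $G_\varphi$ contains:

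- two switches $R$ and $F$;
- a switch $T_\ell$ for each of the two literals $\ell$ of every variable, where "on" will mean that $\ell$ is false;
- a switch $Z_C$ for each clause $C$;
- a *variable square* for each variable;
- two *gate squares* for each clause $C=\ell_1\vee\ell_2\vee\ell_3$, the first with inputs $T_{\ell_1},T_{\ell_2}$ and output $Z_C$, and the second with inputs $Z_C,T_{\ell_3}$ and output $F$;
- two relays $e_1f_1$ and $e_2f_2$, where $e_1,e_2\in A$ and $f_1,f_2\in B$;
- one further vertex $r\in A$.

All remaining edges are called *links*. A vertex inserts a link into its list at the *top* (above its gadget neighbors), in the *middle* (between its two gadget neighbors), or at the *bottom* (below its gadget neighbors). Links in the same position are ordered arbitrarily. Table 1 lists all links.

| Type | Edges | Position at first end | Position at second end |
|---|---|---|---|
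| start | $a'_Rf_1$ and $b'_Re_2$ | top | bottom |
| choice | $qe_1$ and $pf_2$, for each variable square | middle | bottom |
| output | $p'b_{T_x}$ and $q'a_{T_{\neg x}}$, for the square of variable $x$ | top | bottom |
| output | $p'b_Z$ and $q'a_Z$, for each gate square with output $Z$ | top | bottom |
| input | $pb_X$ and $qa_Y$, for each gate square with inputs $X,Y$ | middle | middle |
| pendant | $rb_R$ | top | bottom |

*Table 1: The links of $G_\varphi$. The vertices $p,p',q,q'$ belong to the square named in the row.*

**Proposition 6.** *In every popular matching of $G_\varphi$, each switch is on or off. There is a popular matching with $R$ on and $F$ off if and only if $\varphi$ is satisfiable.*

We prove this in three claims.

**Claim 1.** *A popular matching of $G_\varphi$ contains both relays and no link. Each switch is on or off, and each square is in state A or B.*

*Proof.* Let $L$ be a random matching that contains both relays and no link. Each switch is on or off with probability $1/2$, and each square is in either state with probability $1/2$. Table 2 gives the mean votes $\mu$ and a vector $y^*$ whose entries sum to zero.

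| Vertex | top | first gadget neighbor | middle | second gadget neighbor | bottom | $\bot$ | $y^*$ |
|---|---|---|---|---|---|---|---|
| inner | | $1/2$ | $0$ | $-1/2$ | $-1$ | $-1$ | $1/2$ |
| outer | $1$ | $1/2$ | | | | $-1/2$ | $-1/2$ |
| in a square | $1$ | $1/2$ | $0$ | $-1/2$ | | $-1$ | $0$ |
| $f_1,e_2$ | | $0$ | | | $-1$ | $-1$ | $3/4$ |
| $e_1,f_2$ | | $0$ | | | $-1$ | $-1$ | $-3/4$ |
| $r$ | $1$ | | | | | $0$ | $0$ |

*Table 2: Mean votes against $L$, and the vector $y^*$.*

The edge inequality of Lemma 4 is tight on every gadget edge. It is strict on every link:

$$
\text{start: } 0<\tfrac14,\quad
\text{choice: } -1<-\tfrac34,\quad
\text{output, input, and pendant: } 0<\tfrac12 .
$$

The vertex inequality is tight at the outer vertices and at $r$, and strict elsewhere. By Lemma 4, a popular matching uses no link and matches all inner, square, and relay vertices. The claim follows. ∎

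**Claim 2.** *If a popular matching of $G_\varphi$ has $R$ on and $F$ off, then $\varphi$ is satisfiable.*

*Proof.* Let $y$ be a witness. All start and output links have value 0. Since $R$ is on, its outer vertices have entry $-1$. The start links give $y_{f_1}=y_{e_2}=1$, and hence $y_{e_1}=y_{f_2}=-1$.

Consider the square of a variable $x$. In state A, the choice link $qe_1$ has value 0. Thus $y_q=1$ and $y_{p'}=-1$. The output link at $p'$ gives $y_{b_{T_x}}\geq 1$, so $T_x$ is on. In state B, the links $pf_2$ and $q'a_{T_{\neg x}}$ show in the same way that $T_{\neg x}$ is on. Hence at most one of $T_x$ and $T_{\neg x}$ is off. We can therefore choose an assignment that makes $\ell$ true whenever $T_\ell$ is off.

Next consider a gate square whose inputs $X$ and $Y$ are both on, and let $Z$ be its output. In state B, the link $pb_X$ has value 2. Thus $y_p=1$ and $y_{q'}=-1$, and the link $q'a_Z$ shows that $Z$ is on. In state A, the links $qa_Y$ and $p'b_Z$ give the same conclusion.

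If all three literal switches of a clause $C$ were on, then $Z_C$ would be on, and so would $F$. As $F$ is off, every clause contains a true literal. ∎

**Claim 3.** *If $\varphi$ is satisfiable, then some popular matching of $G_\varphi$ has $R$ on and $F$ off.*

*Proof.* Fix a satisfying assignment. Turn $R$ on and $F$ off. Turn $T_\ell$ on exactly if $\ell$ is false, and turn $Z_C$ on exactly if the first two literals of $C$ are false. Then the output of each gate is on whenever both of its inputs are.

Include both relays. Set $y_{f_1}=y_{e_2}=1$, $y_{e_1}=y_{f_2}=-1$, and $y_r=0$. On switches and squares, define $y$ as in Observation 5, with the states and values of $\lambda$ chosen below. All gadget edges are then covered, as are the start links and the pendant link. It remains to check the links at the squares.

Consider the square of a variable $x$. If $x$ is false, choose state A and $\lambda=-1$. The links $qe_1$ and $pf_2$ have values $0$ and $-2$, and both are covered with equality. The output link at $p'$ is covered because $T_x$ is on, and the one at $q'$ is covered because $y_{q'}=1$. If $x$ is true, choose state B and $\lambda=1$. The check is symmetric.

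Now consider a gate square with inputs $X,Y$ and output $Z$.

- If $X$ is off, choose state B and $\lambda=0$. Then $b_X$ votes against $pb_X$, and $q$ votes against $qa_Y$. All four links have value at most 0, and all their ends have non-negative entries.
- If $X$ is on and $Y$ is off, choose state A and $\lambda=0$. The check is symmetric.
- If both inputs are on, choose state B and $\lambda=1$. The links $pb_X$ and $qa_Y$ have values 2 and 0, and both are covered with equality. Both output links are covered because $Z$ is on.

Thus $y$ is a witness. ∎

This proves Proposition 6. By Observation 5, every witness of a popular matching of $G_\varphi$ satisfies

$$
y_{b_R}=-y_{a'_R}=\begin{cases}1&\text{if $R$ is on,}\\0&\text{if $R$ is off,}\end{cases}
\qquad
y_{a'_F}=y_{b'_F}=\begin{cases}-1&\text{if $F$ is on,}\\0&\text{if $F$ is off.}\end{cases}
\tag{1}
$$

Moreover, $b_R$ is always matched, and the outer vertices of a switch that is off are unmatched.

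### 4.2 One voter of weight less than three

*Proof of Theorem 1(2).* We extend $G_\varphi$ to an instance that has a popular matching if and only if $\varphi$ is satisfiable. The extension depends on the range of $c$. In each case, $v$ is the only vertex that is not ordinary. In particular, $y_v\le1$ in every witness.

The three cases follow the same plan.

- For *soundness*, we take a popular matching $M$ with witness $y$ and show that no edge of $M$ leaves the core. By Observation 3(2), its restriction to the core is popular, and (1) applies. We then show that $R$ is on and $F$ is off, so that $\varphi$ is satisfiable.
- For *completeness*, we extend the matching and witness of Claim 3. This does not change the values of core edges, so only the new edges need to be checked.

**Case 1: $0\le c<1$.**

*Construction.* Add $v\in B$ and, for $i\in\{1,2\}$, a switch $S_i$ on $a_i,a'_i\in A$ and $b_i,b'_i\in B$. Their full lists are

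$$
v: a'_1\succ a'_2,\quad
a'_i: b_R\succ v\succ b_i,\quad
a_i: b_i\succ b'_i\succ b'_F,\quad
b_i: a_i\succ a'_i,\quad
b'_i: a_i .
$$

Vertex $b_R$ appends $a'_1,a'_2$ to its list. Vertex $b'_F$ puts $a_1,a_2$ at the front of its list.

*Soundness.* Apply Observation 3(3) to the degree-one vertices $r$, $b'_1$, and $b'_2$. It shows that $M$ contains no edge $a'_ib_R$ or $a_ib'_F$. So no edge of $M$ leaves the core.

Choose $j$ with $M(a'_j)\ne v$. No edge of $M$ leaves $S_j$. Two adjacent vertices of $S_j$ cannot both be unmatched, so $S_j$ is on or off. Vertex $a'_j$ prefers $v$ to $M(a'_j)$, which gives

$$y_v+y_{a'_j}\ge1-c>0.$$

Since $y_v\le1$, we have $y_{a'_j}>-1$. Hence $S_j$ is off, its entries are zero, and $y_v>0$.

The edge $a_jb'_F$ has value 0, so $y_{b'_F}\ge0$ and $F$ is off. As $y_v>0$, vertex $v$ is matched to some $a'_i$ with $y_{a'_i}<0$. The edge $a'_ib_R$ has value 0, so $y_{b_R}>0$ and $R$ is on.

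*Completeness.* Add the edges $a'_1v$, $a_1b_1$, and $a_2b_2$. Set $y_v=1$ and $y_{a'_1}=-1$, and give all other new vertices entry 0. The edge $a'_2v$ has value $1-c\le1$, and $a'_1b_1$ has value $-2\le-1$. Every other new edge has value 0 and a non-negative sum of entries. For $a'_1b_R$, this uses $y_{b_R}=1$.

**Case 2: $1<c\le2$.**

*Construction.* Add $v\in A$ and $u,z\in B$, with

$$v: b_R\succ u\succ z,\qquad u: v\succ a'_F,\qquad z: v .$$

Vertex $b_R$ appends $v$ to its list, and $a'_F$ puts $u$ at the front of its list.

*Soundness.* If $v$ is unmatched or matched to $z$, then

$$\mathsf{val}(vu)=c+1>2\ge y_v+y_u,$$

which is impossible. If $vb_R\in M$, then $r$ and $z$ are unmatched. The edge $rb_R$ has value 2, so $y_v=-y_{b_R}\le-2$. But the edge $vz$ gives $y_v\ge1-c\ge-1$, a contradiction. Hence $vu\in M$, and no edge of $M$ leaves the core.

The edges $vb_R$ and $a'_Fu$ now give

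$$y_v+y_{b_R}\ge c-1>0\qquad\text{and}\qquad y_{a'_F}-y_v\ge0 .$$

Adding them yields $y_{b_R}+y_{a'_F}>0$. By (1), $R$ is on and $F$ is off.

*Completeness.* Add $vu$ and set $y_v=y_u=y_z=0$. The edges $vb_R$, $vz$, and $a'_Fu$ have values $c-1$, $1-c$, and $0$. Their entries sum to $1$, $0$, and $0$, so all three are covered.

**Case 3: $2<c<3$.**

*Construction.* Add $v\in B$ and $u\in A$, with

$$v: u\succ a'_F,\qquad u: b_R\succ v .$$

Vertex $b_R$ puts $u$ at the front of its list, and $a'_F$ puts $v$ at the front of its list.

*Soundness.* Suppose that $uv\notin M$. Then $y_u+y_v\ge c-1>1$, so $y_u>0$. Thus $u$ is matched to $b_R$, and $y_{b_R}<0$. But then $r$ is unmatched, and the edge $rb_R$ of value 0 is not covered. Hence $uv\in M$, and no edge of $M$ leaves the core.

The edges $ub_R$ and $a'_Fv$ give

$$y_u+y_{b_R}\ge2\qquad\text{and}\qquad y_v+y_{a'_F}\ge1-c .$$

Since $y_u+y_v=0$, we obtain $y_{b_R}+y_{a'_F}\ge3-c>0$. By (1), $R$ is on and $F$ is off.

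*Completeness.* Add $uv$ and set $y_u=1$ and $y_v=-1$. The edge $ub_R$ has value 2 and is covered with equality. The edge $a'_Fv$ has value $1-c<-1$ and is covered as well.

In every case, the instance has size linear in that of $\varphi$. NP-hardness follows from the NP-hardness of 3-SAT. ∎

### 4.3 Four voters of any common weight

A single voter of weight at least 3 is harmless, as Section 5 shows. Several such voters can compete for the same partner, however, and this restores hardness.

**Theorem 7.** *For every rational $c\ge0$ with $c\ne1$, POPULAR MATCHING WITH WEIGHTED VOTERS is NP-complete on instances in which four vertices have weight $c$ and all others are ordinary.*

*Proof.* For $c<3$, add three isolated vertices of weight $c$ to the instance of Section 4.2. Now let $c\ge3$. We follow the same plan as before.

*Construction.* Add $v_1,\dots,v_4\in A$ of weight $c$, and ordinary vertices $u_1,\dots,u_4,z_3,z_4\in B$, with

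$$
\begin{array}{llll}
v_1: u_1, & v_2: u_1\succ u_2, & v_3: u_3\succ z_3, & v_4: u_3\succ u_4\succ z_4,\\
u_1: v_1\succ v_2,\ & u_2: a'_R\succ v_2,\ & u_3: v_3\succ v_4,\ & u_4: v_4\succ a'_F .
\end{array}
$$

The only neighbor of $z_i$ is $v_i$. Vertex $a'_R$ appends $u_2$ to its list, and $a'_F$ puts $u_4$ at the front of its list.

*Soundness.* We first show that $v_iu_i\in M$ for all $i$. Note that $y_{v_i}\le1$ always holds.

- If $v_1u_1\notin M$, then $v_1$ is unmatched. This forces $y_{u_1}\ge c+1$, which is impossible.
- If $v_2u_2\notin M$, then $v_2$ is unmatched. This forces $y_{u_2}\ge c-1\ge2$, although $y_{u_2}\le1$.
- If $v_3u_3\notin M$, then $y_{u_3}\ge c+1-y_{v_3}\ge c$. So $v_4u_3\in M$ and $y_{v_4}\le-c$. But $z_4$ is unmatched, and the edge $v_4z_4$ requires $y_{v_4}\ge1-c$.
- If $v_4u_4\notin M$, then this edge has value $c+1>2\ge y_{v_4}+y_{u_4}$.

Thus no edge of $M$ leaves the core.

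The edge $v_2u_1$ gives $y_{v_2}\ge c-1-y_{u_1}\ge-1$, so $y_{u_2}\le1$. If $R$ were off, then $a'_Ru_2$ would have value 2 and would not be covered. Hence $R$ is on.

The edge $v_3z_3$ gives $y_{v_3}\ge1-c$, that is, $y_{u_3}\le c-1$. The edge $v_4u_3$ then gives $y_{v_4}\ge0$, that is, $y_{u_4}\le0$. As $a'_Fu_4$ has value 0, we get $y_{a'_F}\ge0$. Hence $F$ is off.

*Completeness.* Add the four edges $v_iu_i$. Set

$$(y_{u_1},y_{u_2},y_{u_3},y_{u_4})=(c,\,1,\,c-1,\,0),\qquad y_{v_i}=-y_{u_i},\qquad y_{z_3}=y_{z_4}=0 .$$

The edges $v_2u_1$, $a'_Ru_2$, $v_3z_3$, $v_4u_3$, and $a'_Fu_4$ are covered with equality. The edge $v_4z_4$ has value $1-c<0$ and is covered too. ∎

## 5. Algorithm for heavy voters with separated weights

We now show that heavy voters can simply choose their partners, provided that their weights are far enough apart.

**Theorem 8.** *Suppose that the vertices that are not ordinary are $v_1,\dots,v_k$, and that their weights $w_i=w(v_i)$ satisfy $w_k\ge3$ and $w_i\ge5w_{i+1}$ for all $i<k$. Then a popular matching exists. Given this order of the weighted vertices, it can be found in $O(n+m)$ time.*

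The algorithm has two stages.

1. For $i=1,\dots,k$: if $v_i$ is unmatched and has an unmatched neighbor, match it to its favorite such neighbor $u_i$. In this case we call $v_i$ a *chooser*.
2. Add a stable matching of the instance induced by the vertices that are still unmatched [6].

*Proof of Theorem 8.* Both stages take linear time. Let $M$ be the output. For each chooser $v_i$, set

$$y_{v_i}=-\tfrac23w_i,\qquad y_{u_i}=\tfrac23w_i,$$

and give every other vertex entry 0. The vertex conditions of Theorem 2 hold, the entries sum to zero, and the edges of $M$ are covered. It remains to cover an edge $xz\notin M$.

We use the following fact. If $v_j$ is unmatched after step $j$, then all its neighbors are already matched. Consequently, if both ends of an edge are unmatched at the start of step $i$, then each end is ordinary or equals some $v_j$ with $j\ge i$.

Suppose first that neither $x$ nor $z$ is matched in Stage 1. Then both are ordinary. By stability, they do not both prefer $xz$ to their situation in $M$. Hence $\mathsf{val}(xz)\le0=y_x+y_z$.

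Otherwise, let $i$ be the first step in which an end of $xz$ is matched, and let $x$ be that end. Then $x\in\{v_i,u_i\}$ and $z\notin\{v_i,u_i\}$. By the fact above, each of $u_i$ and $z$ is ordinary or equals some $v_j$ with $j>i$. So each has weight at most $\max\{1,w_i/5\}\le w_i/3$.

If $z$ is a chooser $v_j$, then $w(z)-y_z=\frac53w_j\le w_i/3$. If it is not, then $y_z\ge0$. In both cases,

$$w(z)\,\mathsf{vote}^M_z(x)-y_z\le\tfrac13w_i .$$

If $x=v_i$, then $x$ prefers $u_i$ to $z$, because $z$ was available in step $i$. If $x=u_i$, then $w(x)\le w_i/3$ and $y_x=\frac23w_i$. In both cases,

$$w(x)\,\mathsf{vote}^M_x(z)-y_x\le-\tfrac13w_i .$$

Adding the last two inequalities shows that $xz$ is covered. Thus $y$ is a witness of $M$. ∎

For $c\ge3$, Theorem 1(1) is the case $k=1$ of Theorem 8. For $c=1$, any stable matching is popular [7]. This completes the proof of Theorem 1.

## 6. Future directions

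Suppose that $k\geq 1$ voters share a weight $c\neq1$ and all others are ordinary. Since isolated voters can be added freely, Theorems 1 and 7 determine the complexity for every pair $(k,c)$, except for $k\in\{2,3\}$ with $c\ge3$. We leave those cases open. More generally, one may ask which fixed lists of weights, all at least 3, lead to tractable problems. We have not tried to optimize the factor 5 in Theorem 8.

Our hardness results also motivate selecting more than one matching. Connor et al. [3] and Kavitha et al. [13] leave open whether two matchings always form a popular set in the roommates problem with weights or ties. This question is broader than the one answered here, and we do not resolve it.
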